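\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\pf}{\mathfrak{f}}
\newcommand{\pg}{\mathfrak{g}}
\newcommand{\pr}{\mathfrak{r}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Representing polyhedra in polynomial time]
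{Representing polyhedra by $n$ polynomial inequalities in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every system of rational linear inequalities in $n$ variables
can be transformed, in polynomial time, into $n$ polynomial inequalities with
the same solution set. The polynomials are given by a division-free
straight-line program, and their number is optimal for every $n$-dimensional
polytope. The main tool is a short program for an equation of the union of all
flats of given codimension in a rational hyperplane arrangement.
\end{abstract}

\maketitle

\section{Introduction}
For polynomials $\pp_1,\dots,\pp_l\in\R[x]=\R[x_1,\dots,x_n]$ put
\begin{equation*}
 \cP(\pp_1,\dots,\pp_l)=\left\{x\in\R^n:\pp_1(x)\geq0,\dots,\pp_l(x)\geq0\right\}.
\end{equation*}
However large $l$ may be, the theorem of Br\"ocker and Scheiderer
\cite{Br,Sch,BCR} provides a description of this set by $n(n+1)/2$
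inequalities of the same kind. Degree bounds for such reductions were studied
by Bur\'esi and Mah\'e \cite{BM}. Gr\"otschel and Henk \cite{GH} proposed to
use short descriptions of polyhedra in optimisation. They raised the problem
of converting, by an algorithm, a system of linear inequalities into a system
of polynomial inequalities whose number depends on the dimension alone, and
they showed that an $n$-dimensional polytope needs at least $n$ polynomials.

The question of the \emph{number} of inequalities has been settled. Polygons
need two \cite{Bernig}. For simple polytopes, \cite{GH} gives at most $n^n$.
Bosse, Gr\"otschel and Henk \cite{BGH} constructed $2n-1$ polynomials for an
arbitrary polytope and conjectured that $n$ suffice. Averkov and Henk verified
this for simple polytopes \cite{AH2} and in dimension three \cite{AH1}, and
Averkov and Br\"ocker \cite{AB} proved it for all polyhedra.

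The question of the \emph{cost} of the conversion is left open by these
papers. The polynomials of \cite{BGH} are products over all faces of a given
dimension, and the semi-effective construction of \cite{AB} recurses through
all vertex figures. In general there are exponentially many of these. Nor can
the faces simply be ignored: if $n$ polynomials describe an $n$-dimensional
polytope, then the sum of their squares vanishes at every vertex, but does not
vanish identically on any edge (cf.~\cite[Proposition 2.1]{GH}). To our
knowledge, no polynomial time conversion was known in which the number of
inequalities is bounded by any polynomial in $n$. Here we give one with exactly
$n$ inequalities.

We have to say how polynomials are encoded. Every facet of a polyhedron
contributes a linear factor to one of the describing polynomials, so with $m$
facets one of $n$ polynomials has degree at least $m/n$. Dense lists of
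coefficients are therefore exponentially long as soon as $m\geq n^2$, and we
use straight-line programs instead. A \emph{circuit} is a sequence of
\emph{gates}, each of which is a variable, a rational constant, or the sum,
difference or product of two earlier gates. Its \emph{size} is the number of
gates plus the binary length of the constants. It is \emph{constant-free} if
$1$ is its only constant. Running times refer to the Turing model.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial time algorithm which, given
$A\in\QQ^{m\times n}$ and $b\in\QQ^m$, computes a constant-free circuit for
$n$ polynomials $\pp_1,\dots,\pp_n\in\ZZ[x]$ such that
\begin{equation*}
 P:=\{x\in\R^n: Ax\leq b\}=\cP(\pp_1,\dots,\pp_n).
\end{equation*}
If $P$ is $n$-dimensional, then $\pp_j$ vanishes at a point of $P$ if and only
if this point lies in a face of dimension at most $n-j$.
\end{theorem}

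We assume neither simplicity nor boundedness. Already the existence of circuits
of polynomial size appears to be new. Their degrees are exponential in general,
so they can be evaluated with polynomially many arithmetic operations, but we
make no claim about the bit length of the values. The polynomials are written
down in Definition~\ref{def:polynomials}. Replacing each non-constant monomial
by a new variable, applying Theorem~\ref{thm:main} and substituting back, we
obtain a statement about non-linear systems as well.

\begin{corollary}
For fixed $d$, any system of non-strict rational polynomial inequalities of
degree at most $d$ in $n$ variables can be converted in polynomial time into an
equivalent system of $\binom{n+d}{d}-1$ non-strict polynomial inequalities,
given by a circuit. For quadratic systems this number is $n(n+3)/2$.
\end{corollary}

The core of the proof is the following algebraic result.

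\begin{theorem}\label{thm:rank}
Given $a_1,\dots,a_m\in\ZZ^d$ and $1\leq k\leq d$, one can compute in
polynomial time a circuit for a polynomial $\pr_k\in\QQ[y_1,\dots,y_m]$,
non-negative on $\R^m$, such that for all $y\in\R^m$
\begin{equation*}
 \pr_k(y)=0\quad\Longleftrightarrow\quad \rk\{a_i: y_i=0\}\geq k .
\end{equation*}
\end{theorem}

The rank of the vectors belonging to the \emph{non-zero} coordinates of $y$ is
detected by the minors of $\sum_i y_i^2a_ia_i^\intercal$. For the zero
coordinates there can be no formula which is polynomial in both $y$ and the
$a_i$. Such a formula would vanish whenever $y$ has $k$ zero coordinates, first
for generic $a_i$ and then for all $a_i$. Our circuit is instead built from a
formal correctness proof of Gaussian elimination.

In Section 2 we show that a union of coordinate subspaces has an equation with
a small circuit whenever its index sets can be recognised by an efficient test
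which is \emph{provably} monotone. Section 3 supplies such a test for the rank
and derives Theorem~\ref{thm:rank}, together with equations for the faces of a
polyhedron. In Section 4 we describe a polyhedron by $n$ rational functions,
and these equations allow us to clear the denominators without creating new
solutions. The last section concerns polytopes with exponentially many facets.

\section{Gluing along coordinate subspaces}
Let $[m]=\{1,\dots,m\}$, let $\supp(y)=\{i:y_i\neq0\}$, and let $\one_S$ be the
incidence vector of $S\subset[m]$. All ideals below come with a list of
generators $g_1,\dots,g_l$. We say that $h$ lies \emph{explicitly} in the ideal
if the circuit under construction computes \emph{cofactors} $v_i$ with
$h=\sum_i v_ig_i$. Adding two explicit members, or multiplying one by a gate,
costs $O(l)$ new gates. A $K$-th power costs $O(\log K)$ gates.

\begin{definition}\label{def:certificate}
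A \emph{certificate} for a family $\cS$ of subsets of $[m]$ is a circuit in the
variables $s_1,\dots,s_m,t_1,\dots,t_m$ which computes polynomials
$c_1,\dots,c_r\in\QQ[t]$ and cofactors, such that
\begin{enumerate}
\item[{\rm i)}] $S\in\cS$ if and only if $c_1(\one_S)=\dots=c_r(\one_S)=0$;
\item[{\rm ii)}] each $c_j(s)$ lies explicitly in the ideal generated by
\begin{equation}\label{eq:axioms}
 c_1(t),\dots,c_r(t)\quad\text{and}\quad
 s_i^2-s_i,\ \ t_i^2-t_i,\ \ s_i(1-t_i),\quad i\in[m].
\end{equation}
\end{enumerate}
\end{definition}

Condition ii) implies that $\cS$ is closed under taking subsets. It is a proof
of this fact in the Ideal Proof System of Grochow and Pitassi \cite{GP}.

\begin{theorem}\label{thm:gluing}
From a certificate for $\cS$ one can compute in polynomial time a circuit for a
polynomial $\pf\in\QQ[y_1,\dots,y_m]$, non-negative on $\R^m$, with
\begin{equation*}
 \{y\in\R^m:\pf(y)=0\}=\{y\in\R^m:\supp(y)\in\cS\}.
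\end{equation*}
\end{theorem}

For the Boolean functions defined by the monomials of a polynomial, see also
\cite{CFMSY} and the references there. Our starting point is an observation
going back to Berkowitz \cite{Ber}: among sets of a \emph{fixed} cardinality,
threshold functions can replace negations. For us this means that
$\one_{\supp(y)}$ is a rational function of $y$ as long as $|\supp(y)|$ is
fixed. On larger supports that function takes meaningless values. We remove the
resulting errors one cardinality at a time, and the certificate keeps the cost
of each correction small.

Fix a certificate of size $\sigma\geq m+r$. Let $e_j=e_j(y)$ be the $j$-th
elementary symmetric polynomial, with $e_0=1$ and $e_j=0$ for $j>m$. All of
them together are computed by $O(m^2)$ gates. For $1\leq k\leq m$ let
$\ia_k\subset\QQ[y,t]$ be the ideal with generators
\begin{equation*}
 e_{k+1},\dots,e_m,\qquad c_1(t),\dots,c_r(t),\qquad
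 t_i^2-t_i,\ \ y_i^m(1-t_i),\quad i\in[m].
\end{equation*}
The generators of $\ia_m$ all vanish at $(y,\one_{\supp(y)})$ if
$\supp(y)\in\cS$. So we are looking for elements of $\ia_m\cap\QQ[y]$.

For given $k$, and with $\hat e_j$ denoting the elementary symmetric
polynomials in the variables other than $y_i$, we define
$\tau=(\tau_1,\dots,\tau_m)$ by
\begin{equation}\label{eq:tau}
 \tau_i=\left(\frac{y_i\,\hat e_{k-1}}{e_k}\right)^m\in\QQ[y,1/e_k].
\end{equation}
If $y$ has support $S$ with $|S|=k$, then $e_k(y)\neq0$ and $\tau(y)=\one_S$.

We shall substitute $\tau$ into circuits. Suppose that $\theta$ gates depend on
the variables being replaced. Each of them then takes the form
$h/e_k^{\,\nu}$ with a polynomial $h$ and a known exponent
$\nu\leq2^{\theta}m$, since an operation at most doubles the largest exponent.
The numerators $h$ are computed by a number of new gates which is polynomial in
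$\theta$ and $m$.

\begin{lemma}\label{lem:tau}
In time polynomial in $\sigma$ we can find an integer $\nu_0\geq0$ and a
circuit such that, for every generator $g(y,t)$ of $\ia_k$, the function
$e_k^{\,\nu_0}g(y,\tau)$ is a polynomial lying explicitly in $\ia_k$.
\end{lemma}

\begin{proof}
We work in $\QQ[y,t,1/e_k]$ and clear the denominators at the end. From
$e_j=\hat e_j+y_i\hat e_{j-1}$ and $\hat e_m=0$ we get
\begin{equation*}
 y_i^{m-k}\,\hat e_k=\sum_{j=k+1}^m(-1)^{j-k-1}y_i^{m-j}e_j .
\end{equation*}
By the geometric sum formula, $1-\tau_i$ is a multiple of
$1-y_i\hat e_{k-1}/e_k=\hat e_k/e_k$. Hence $y_i^m(1-\tau_i)$ lies explicitly
in the ideal. Since $\tau_i$ is a multiple of $y_i^m$, the same holds for
$\tau_i^2-\tau_i$ and for $\tau_i(1-t_i)$. Putting $s=\tau$ in
Definition~\ref{def:certificate} ii) now gives cofactors for the $c_j(\tau)$.
The generators $e_j$ are not affected by the substitution.
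\end{proof}

The next lemma is Graeffe's root squaring. We write $y^K=(y_1^K,\dots,y_m^K)$.

\begin{lemma}\label{lem:graeffe}
Let $K=2^\kappa$. The polynomials $e_k(y^K)-e_k^K$ and $e_j(y^K)$, $j>k$, lie
explicitly in $(e_{k+1},\dots,e_m)$, by means of a circuit in $y$ that can be
computed in time polynomial in $m$ and $\kappa$.
\end{lemma}

\begin{proof}
Multiplying $\prod_i(1+y_iX)$ by $\prod_i(1-y_iX)$ gives
\begin{equation*}
 e_j(y^2)=\sum_{i=0}^{2j}(-1)^{i+j}e_i\,e_{2j-i}.
\end{equation*}
Iterating, we obtain a circuit with $O(m^2\kappa)$ gates which computes the
$e_j(y^K)$ from the inputs $e_1,\dots,e_m$. Run it a second time on
$e_1,\dots,e_k,0,\dots,0$. Then every round keeps the last $m-k$ entries equal
to zero and squares the $k$-th one. Gate by gate, the difference between the
two runs lies explicitly in $(e_{k+1},\dots,e_m)$, because
$uv-u'v'=(u-u')v+u'(v-v')$.
\end{proof}

A gate is called \emph{$t$-dependent} if it can be reached from one of the
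inputs $t_i$. It is essential that we count these gates separately.

\begin{lemma}\label{lem:step}
Let $2\leq k\leq m$. Let $\Gamma$ be a circuit with $\theta$ $t$-dependent
gates which computes $f\in\QQ[y]$, at a gate that is not $t$-dependent, together
with cofactors for $f\in\ia_{k-1}$. Then we can construct, in polynomial time,
an integer $K\geq1$ and a circuit $\Gamma^+$ of the same kind for a polynomial
$f^+\in\ia_k\cap\QQ[y]$ such that
\begin{enumerate}
\item[{\rm i)}] $f^+(y)=f(y^K)^2$ whenever $e_k(y)=0$;
\item[{\rm ii)}] $\Gamma^+$ has at most $\theta+\sigma^{O(1)}$ $t$-dependent
gates, and its size exceeds that of $\Gamma$ by at most
$(\sigma+\theta)^{O(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda=e_k$ and let $K$ be a power of two, to be fixed in a moment. Feed
$y^K$ instead of $y$ into $\Gamma$. This expresses $f(y^K)$ in terms of the
$e_j(y^K)$ with $j\geq k$, the $c_j(t)$, the $t_i^2-t_i$ and the
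$y_i^{mK}(1-t_i)$. By Lemma~\ref{lem:graeffe} we obtain a circuit for
polynomials $v$, $v_g$ with
\begin{equation}\label{eq:split}
 f(y^K)=\lambda^K\,v(y,t)+\sum_g v_g(y,t)\,g(y,t),
\end{equation}
where $g$ runs through the generators of $\ia_k$. The gates whose number
depends on $K$ involve only $y$. So the number of $t$-dependent gates is at
most some $\theta'=\theta+O(\sigma^2)$ which is \emph{independent of $K$}. We
may therefore set
\begin{equation*}
 \nu=\max\{\nu_0,\,2^{\theta'}m\},
\end{equation*}
with $\nu_0$ from Lemma~\ref{lem:tau}, and choose for $K$ the least power of
two with $K\geq3\nu$. Note that $\log K\leq\theta+\sigma^{O(1)}$.

Copy the $t$-dependent gates and substitute $t=\tau$ in the copy. This gives
the polynomials $V=\lambda^\nu v(y,\tau)$ and $V_g=\lambda^\nu v_g(y,\tau)$ in
$\QQ[y]$. Let
\begin{equation*}
 F=f(y^K)-\lambda^{K-\nu}\,V\qquad\text{and}\qquad f^+=F^2 .
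\end{equation*}
As $K>\nu$, property i) holds. Substituting $t=\tau$ in \eqref{eq:split} yields
\begin{equation}\label{eq:first}
 \lambda^{2\nu}F=\sum_g V_g\cdot\lambda^{\nu}g(y,\tau),
\end{equation}
which lies explicitly in $\ia_k$ by Lemma~\ref{lem:tau}. On the other hand,
\eqref{eq:split} itself reads
\begin{equation*}
 F=\lambda^{2\nu}w+\sum_g v_g\,g,\qquad\text{where}\quad
 w=\lambda^{K-3\nu}\left(\lambda^\nu v-V\right).
\end{equation*}
Consequently
\begin{equation}\label{eq:second}
 F^2=w\cdot\left(\lambda^{2\nu}F\right)+\sum_g(F\,v_g)\,g
\end{equation}
lies explicitly in $\ia_k$.

It remains to count gates. The polynomials $V$, $V_g$, $F$ and the powers of
$\lambda$ take $(\sigma+\theta)^{O(1)}$ new gates, none of which is
$t$-dependent. Beyond those needed for \eqref{eq:split}, the only new
$t$-dependent gates are those of Lemma~\ref{lem:tau} and the $O(\sigma^2)$
gates which combine the cofactors in \eqref{eq:first} and \eqref{eq:second}.
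This proves ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gluing}]
Fix $h\in[m]$ and take $k=h$ in \eqref{eq:tau}. By Lemma~\ref{lem:tau} the
polynomial
\begin{equation*}
 \sum_{j=1}^r\left(e_h^{\,\nu_0}c_j(\tau)\right)^2\in\QQ[y]
\end{equation*}
lies explicitly in $\ia_h$. It is non-zero at every $y$ with $|\supp(y)|=h$ and
$\supp(y)\notin\cS$. Apply Lemma~\ref{lem:step} for $k=h+1,\dots,m$ and call
the result $f_h$. By ii) the number of $t$-dependent gates remains polynomial
in $\sigma$ throughout, and hence so does the total size.

If $|\supp(y)|=h<k$, then $e_k(y)=0$, and $y^K$ has the same support as $y$. So
by i) we still have $f_h(y)\neq0$ if $|\supp(y)|=h$ and $\supp(y)\notin\cS$.
Since $f_h\in\ia_m$, we have $f_h(y)=0$ whenever $\supp(y)\in\cS$. Finally, the
constant $\sum_jc_j(0)^2$ is positive if $\emptyset\notin\cS$, in which case
$\cS$ is empty, and it is zero otherwise. Thus
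$\pf=\sum_jc_j(0)^2+\sum_{h=1}^mf_h^2$ is as required.
\end{proof}

\section{Detecting faces}
We first certify that a superset of a spanning set is spanning. Formal proofs
of this kind are a familiar subject in proof complexity (cf.~\cite{SC}). We
need one in the format of Definition~\ref{def:certificate}, and we work modulo
a small prime so that each step can be checked by a table.

\begin{lemma}\label{lem:gauss}
Let $p$ be a prime and $a_1,\dots,a_m\in\{0,\dots,p-1\}^d$. In time polynomial
in $m$, $d$ and $p$ we can compute a certificate for the family
\begin{equation*}
 \cS=\left\{S\subset[m]:\text{the vectors }a_i,\ i\notin S,\text{ span }\FF_p^d\right\}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\ib\subset\QQ[s,t]$ be the ideal with the generators \eqref{eq:axioms}.
The $c_j$ are specified below, by formulas which do not refer to $\ib$.

\emph{Step 1: congruences.} For a finite set $V\subset\ZZ$ we say that
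$\xi\in\QQ[s,t]$ \emph{takes values in} $V$ if $\prod_{v\in V}(\xi-v)$ lies
explicitly in $\ib$. We use two rules.
\begin{enumerate}
\item[(R1)] If $\xi$ and $\eta$ take values in $V$ and $V'$, and
$Q\in\QQ[X,Y]$ maps $V\times V'$ into $V''$, then $Q(\xi,\eta)$ takes values in
$V''$.
\item[(R2)] If $\xi$ takes values in $V$ and in $V'$, then it takes values in
$V\cap V'$.
\end{enumerate}
For (R1), observe that $\prod_{u\in V''}(Q-u)$ vanishes on $V\times V'$.
Division with remainder therefore writes it as a combination of
$\prod_{v\in V}(X-v)$ and $\prod_{v\in V'}(Y-v)$, and we substitute $\xi,\eta$.
Rule (R2) follows from B\'ezout's identity in $\QQ[X]$. An application of either
rule adds to the circuit a piece whose size is polynomial in $m$, $r$, the
largest absolute value in the sets involved, and the dense encoding length of
$Q$.

A \emph{digit} is a polynomial taking values in $\{0,\dots,p-1\}$, for instance
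$s_i$ or $t_i$. An \emph{expression} is an integer polynomial in digits. All
expressions below have degree at most five in the digits, and their
coefficients and numbers of terms are bounded by a fixed polynomial in $m,d,p$.
By repeated use of (R1), they take values in the set $I$ of integers of
absolute value at most $\beta$, where $\beta$ is a fixed polynomial in $m,d,p$.
For expressions we write $\xi\equiv\eta$ if $\xi-\eta$ takes values in
$I\cap p\ZZ$.

Suppose that an expression $\xi$ equals $\sum_j\zeta_j\eta_j$, with polynomially
many expressions $\zeta_j,\eta_j$ such that $\eta_j\equiv0$. By (R1), $\xi$
takes values in a polynomially bounded set of multiples of $p$, and by (R2)
this set can be cut back to $I\cap p\ZZ$. Thus $\xi\equiv0$. In other words, we
may calculate with $\equiv$ as usual, and every step has polynomial cost,
regardless of the number of steps that came before.

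Finally, interpolate on $I$ the residue modulo $p$ and the inverse modulo $p$,
the latter being defined as $0$ on multiples of $p$. Substituting an expression
$\alpha$ and using (R1) and (R2), we get a digit congruent to $\alpha$ and, if
$\alpha$ has degree at most two, a digit $\alpha^*$ with
$\alpha^2\alpha^*\equiv\alpha$.

\emph{Step 2: elimination.} Let $u_i=u_i(t)=(1-t_i)a_i^\intercal$. We maintain
a $d\times d$ matrix $\Pi$ of digits with columns $\pi_1,\dots,\pi_d$, starting
from the identity matrix. For the pairs $(i,j)\in[m]\times[d]$, in
lexicographic order, put $\alpha=u_i\pi_j$ and replace $\Pi$ by a matrix $\Pi'$
of digits with
\begin{equation*}
 \Pi'\equiv\Pi-\alpha^*\,\pi_j\,u_i\Pi .
\end{equation*}
After step $(i,j)$ the following statements hold.
\begin{enumerate}
\item[(A)] $u_{i'}\pi_{j'}\equiv0$ for all $(i',j')\leq(i,j)$.
\item[(B)] If $W$ is a matrix of digits with $u_{i'}W\equiv0$ for all
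$i'\in[m]$, then $\Pi W\equiv W$.
\end{enumerate}
Indeed, the new columns satisfy
\begin{equation*}
 u_{i'}\pi'_{j'}\equiv u_{i'}\pi_{j'}-\alpha^*(u_{i'}\pi_j)(u_i\pi_{j'}).
\end{equation*}
If $i'<i$, then $u_{i'}\pi_{j'}\equiv u_{i'}\pi_j\equiv0$ by induction. If
$i'=i$ and $j'<j$, then $u_i\pi_{j'}\equiv0$ by induction. For $(i',j')=(i,j)$
the right hand side is $\alpha-\alpha^*\alpha^2\equiv0$. This gives (A).
Statement (B) is true at the start, and inductively
$\Pi'W\equiv W-\alpha^*\pi_ju_iW\equiv W$.

Let $\Pi(t)$ be the final matrix, and let $c_1,\dots,c_r$, $r=d^2$, be its
entries. For $t=\one_S$ the calculation above consists of ordinary congruences
between integers. Let $L\subset\FF_p^d$ be the common kernel of the
$a_i^\intercal$, $i\notin S$. By (A) the columns of $\Pi(\one_S)$ lie in $L$,
and by (B) this matrix is the identity on $L$. So it vanishes exactly if
$L=\{0\}$, which is condition i) of Definition~\ref{def:certificate}.

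\emph{Step 3: monotonicity.} Carry out the elimination also in the variables
$s$, and let $W=\Pi(s)$. By (A) we have $u_i(s)W\equiv0$, and therefore
\begin{equation*}
 u_i(t)W=(1-t_i)\,u_i(s)W+s_i(1-t_i)\,a_i^\intercal W\equiv0 .
\end{equation*}
By (B), $W\equiv\Pi(t)W$. The entries of $\Pi(t)$ are generators of $\ib$, so
$W\equiv0$. The entries of $W$ are digits, and so by (R2) they take values in
$\{0\}$. This is condition ii). Altogether we have applied the rules
polynomially many times.
\end{proof}

To pass from spanning sets to sets of given rank we use the Vandermonde
matrices of Gabizon and Raz \cite{GR}.

\begin{proof}[Proof of Theorem \ref{thm:rank}]
For an integer $X$ let $g_h(X)=(X^h,X^{2h},\dots,X^{dh})^\intercal$,
$1\leq h\leq d-k$. We claim that $\rk\{a_i:i\in T\}\geq k$ if and only if the
vectors $a_i$, $i\in T$, together with $g_1(X),\dots,g_{d-k}(X)$ span $\FF_p^d$
for some $X\in[d^3+1]$ and some $p$ among the first $L$ primes. Here $L$ is a
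number, polynomial in the input length, such that all determinants formed from
$d$ of these integer vectors have absolute value less than $2^L$.

Vectors spanning $\FF_p^d$ span $\QQ^d$, so the condition is sufficient.
Conversely, take $k$ independent vectors $a_i$, $i\in T$. Their orthogonal
complement has a basis $v_1,\dots,v_{d-k}$ whose last non-zero coordinates are
in positions $j_1<\dots<j_{d-k}$. In the expansion of
$\det(g_h(X)\cdot v_{h'})_{h,h'}$ only the identity permutation attains the
degree $\sum_h hj_h\leq d^3$ in $X$. So this determinant is non-zero for some
$X\in[d^3+1]$. Then the $k$ chosen vectors and the $g_h(X)$ form a basis of
$\QQ^d$. Their determinant is not divisible by all of the first $L$ primes,
and the claim follows.

For each pair $(X,p)$ apply Lemma~\ref{lem:gauss} and Theorem~\ref{thm:gluing}
to the $m+d-k$ vectors $a_i$, $g_h(X)$, reduced modulo $p$, and set the last
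$d-k$ variables to zero. The product of the resulting polynomials is $\pr_k$.
\end{proof}

From now on, until the proof of Theorem~\ref{thm:main}, let
\begin{equation}\label{eq:P}
 P=\{x\in\R^n:l_i(x)\geq0,\ i\in[m]\},\qquad l_i(x)=a_i\cdot(x,1),
\end{equation}
be $n$-dimensional, with $a_i\in\ZZ^{n+1}\setminus\{0\}$. We include the
redundant constraint $l_1=1$ in the list. For $T\subset[m]$ let $\rk T$ be the
rank of $\{a_i:i\in T\}$, and let $N=\rk[m]\leq n+1$. A set $T$ is a
\emph{flat} if $\rk(T\cup\{i\})>\rk T$ for all $i\notin T$. It is a \emph{face
set} if there is a $\xi\in\R^{n+1}$ with
\begin{equation*}
 a_i\cdot\xi=0\ \text{ for }i\in T\qquad\text{and}\qquad
 a_i\cdot\xi>0\ \text{ for }i\notin T .
\end{equation*}
Face sets are flats, and $\emptyset$ is a face set because $P$ has interior
points. For $1\leq j\leq N-1$ let
\begin{equation*}
 \cT_j=\{T\subset[m]:\rk T>j,\text{ or $T$ is a face set of rank $j$}\}.
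\end{equation*}
This family is closed under taking supersets. It contains $[m]$ but not
$\emptyset$.

Face sets are recognised by linear programming \cite{GLS}. So, by the standard
simulation of Turing machines, we can construct in polynomial time Boolean
circuits which decide whether $T$ is a face set, whether $\rk T>j$, and whether
$T\in\cT_j$. By De Morgan's laws, and at the cost of doubling its size, any such
circuit can be put into \emph{positive form}: it has only the binary operations
$\wedge$ and $\vee$, and its inputs are the statements ``$i\in T$'' and
``$i\notin T$''.

\begin{corollary}\label{cor:faces}
For $1\leq j\leq N-1$ we can compute in polynomial time a circuit for a
polynomial $\pg_j$, non-negative on $\R^m$, such that $\pg_j(y)=0$ if and only
if $\{i:y_i=0\}\in\cT_j$.
\end{corollary}

\begin{proof}
Take a circuit in positive form that recognises face sets, and replace each
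input ``$i\notin T$'' by ``$\rk(T\cup\{i\})>j$''. Call the result $\chi$. Then
$T\in\cT_j$ is equivalent to
\begin{equation}\label{eq:formula}
 [\rk T>j]\ \vee\ \Big(\chi\wedge\bigwedge_{i=1}^m
 \big([i\in T]\vee[\rk(T\cup\{i\})>j]\big)\Big).
\end{equation}
This is clear if $\rk T>j$. If $\rk T\leq j$, then, as $N>j$, the large
conjunction holds exactly if $T$ is a flat of rank $j$. For such a flat the
replacement has not changed the inputs of $\chi$.

For $T=\{i:y_i=0\}$, every input of \eqref{eq:formula} says that a non-negative
polynomial vanishes, namely $y_i^2$, or $\pr_{j+1}(y)$, or $\pr_{j+1}$ with
$y_i$ set to zero. Replace $\vee$ by multiplication and $\wedge$ by addition.
\end{proof}

\section{Comparing scales}
Let $\cT$ be a family of subsets of $[m]$ which is closed under taking
supersets, with $\emptyset\notin\cT$ and $[m]\in\cT$. Its \emph{bottleneck
function} is
\begin{equation*}
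 b_\cT(u)=\min\big\{r\geq0:\{i:u_i\leq r\}\in\cT\big\},\qquad u\in\R^m_{\geq0}.
\end{equation*}
It is continuous, and its value is always one of the $u_i$. In this section we
temporarily allow circuits to divide. Such a circuit is \emph{admissible} on a
set if all its divisors are positive there.

The next lemma is again based on the slices of Berkowitz \cite{Ber}. After
taking logarithms it concerns circuits with maxima, sums and differences; for
related recent work see \cite{VEF}.

\begin{lemma}\label{lem:bottleneck}
From a Boolean circuit for $\cT$ we can compute in polynomial time an integer
$M_0\geq1$ and a circuit, admissible on $\R^m_{>0}$, for a rational function
$\tilde b_\cT$ with
$M_0^{-1}b_\cT\leq\tilde b_\cT\leq M_0b_\cT$ on $\R^m_{>0}$.
\end{lemma}

\begin{proof}
For $k\in[m]$ let $\cT^k$ consist of all sets with more than $k$ elements and
the $k$-element sets in $\cT$. Bring the given circuit into positive form,
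replace ``$i\notin T$'' by ``$|T\setminus\{i\}|\geq k$'', and call the result
$\chi_k$. Then $\cT^k$ is described by
$[|T|>k]\vee([|T|\geq k]\wedge\chi_k)$. Threshold conditions have negation-free
circuits with $O(m^2)$ gates, so we get a negation-free circuit for $\cT^k$.
Since $\cT^k$ is neither empty nor the whole power set, Boolean constants can
be eliminated. Reading $\vee$ as $\min$, $\wedge$ as $\max$ and ``$i\in T$'' as
$u_i$, this circuit computes $b_{\cT^k}(u)$. We claim that
\begin{equation}\label{eq:telescope}
 b_\cT(u)=\min_i u_i\cdot\frac{\prod_{k=1}^mb_{\cT^k}(u)}{u_1\cdots u_m}.
\end{equation}
By continuity and renumbering we may assume $u_1<\dots<u_m$. Let
$b_\cT(u)=u_h$. Then $b_{\cT^k}(u)$ equals $u_{k+1}$ for $k<h$ and $u_k$ for
$k\geq h$, and \eqref{eq:telescope} follows.

Now replace $\min\{v,w\}$ by $vw/(v+w)$ and $\max\{v,w\}$ by $v+w$. If the
$m+1$ circuits for $\min_iu_i$ and the $b_{\cT^k}$ have depth at most $D$, each
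of their outputs changes by a factor between $2^{-D}$ and $2^D$. So we can take
$M_0=2^{(m+1)D}$.
\end{proof}

We return to the polyhedron \eqref{eq:P}. For $x\in\R^n$ let
$T(r)=\{i:|l_i(x)|\leq r\}$, and define
\begin{align*}
 \delta_k&=\delta_k(x)=\min\{r\geq0:\rk T(r)\geq k\}, && 1\leq k\leq N,\\
 \Delta_j&=\Delta_j(x)=\min\{r\geq0:T(r)\in\cT_j\}, && 1\leq j\leq N-1 .
\end{align*}
Each of these numbers is one of the $|l_i(x)|$, and
\begin{equation}\label{eq:interlace}
 \delta_j\leq\Delta_j\leq\delta_{j+1}.
\end{equation}
Let $U_j=\{x\in\R^n:\Delta_j(x)>0\}$. We need rational approximations of these
scales whose denominators have no zeros in $U_j$, although many $l_i$ may
vanish there. This is where Corollary~\ref{cor:faces} enters.

\begin{lemma}\label{lem:scales}
We can compute in polynomial time an integer $M\geq1$ and, for
$1\leq j\leq N-1$, circuits for rational functions
$\gamma_j,\rho_j,\omega_j$ such that
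\begin{enumerate}
\item[{\rm i)}] the circuit for $\gamma_j$ is admissible on $\R^n$, and
$\gamma_j$ is positive on $U_j$ and zero elsewhere;
\item[{\rm ii)}] the circuits for $\rho_j$ and $\omega_j$ are admissible on
$U_j$, and on $U_j$ we have
\begin{equation*}
 M^{-2}\Delta_j^2\leq\rho_j\leq M^2\Delta_j^2,\qquad
 M^{-2}\delta_{j+1}^2\leq\omega_j\leq M^2\delta_{j+1}^2 .
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
In the circuit for $\pg_j$ replace all variables by $1$, all constants by their
absolute values and all subtractions by additions. The resulting circuit
computes a number $\Lambda>0$ which is at least the sum of the absolute values
of the coefficients of $\pg_j$. With $w=\sum_il_i^2\geq1$ put
\begin{equation*}
 \gamma_j=\Lambda^{-1}\,\pg_j\!\left(l_1^2/w,\dots,l_m^2/w\right).
\end{equation*}
Then i) holds by Corollary~\ref{cor:faces}. For given $x$, the set
$T=T(\Delta_j)$ belongs to $\cT_j$. So $\pg_j$ vanishes on the subspace
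$\{y:y_i=0\text{ for }i\in T\}$, and each of its monomials contains a variable
with index in $T$. Since all $l_i^2/w$ lie in $[0,1]$, we conclude that
\begin{equation*}
 \gamma_j\leq\Delta_j^2\leq\delta_{j+1}^2 .
\end{equation*}
On $U_j$ the vector $u=(l_1^2+\gamma_j,\dots,l_m^2+\gamma_j)$ is positive. The
bottleneck functions of $\cT_j$ and of $\{T:\rk T>j\}$ take at $u$ the values
\begin{equation*}
 \Delta_j^2+\gamma_j\in[\Delta_j^2,2\Delta_j^2]\qquad\text{and}\qquad
 \delta_{j+1}^2+\gamma_j\in[\delta_{j+1}^2,2\delta_{j+1}^2].
\end{equation*}
Let $\rho_j$ and $\omega_j$ be their approximations from
Lemma~\ref{lem:bottleneck}, and let $M$ be twice the largest $M_0$ that occurs.
\end{proof}

Let $H=(n+1)\,(n+1)!\,\max_i\Vert a_i\Vert_\infty^{n+1}$. By Cramer's rule,
whenever some $a_i$ is a combination of linearly independent vectors $a_k$, the
absolute values of the coefficients add up to at most $H$. We fix the numbers
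\begin{equation*}
 G=4mM^4H,\qquad E=G^{2N}M^2,\qquad K=9m^4M^{10}GE,\qquad
 \varepsilon=\frac1{8m^2M^6},
\end{equation*}
all of which have polynomial binary length. For $\rho>0$ let
\begin{equation*}
 R(\rho)=\sum_{i=1}^m\frac{\rho\,l_i}{\rho+l_i^2},\qquad
 B(\rho)=\sum_{i,i'=1}^m\psi\!\left(\frac{l_il_{i'}}{\rho}\right)^{K},\qquad
 \text{where }\ \psi(z)=\frac{(1-z)^2}{1+z^2}.
\end{equation*}
Roughly speaking, $R(\rho)$ reports the sign of the constraints of size about
$\sqrt\rho$, and $B(\rho)$ is large if these constraints disagree in sign.

\begin{lemma}\label{lem:tests}
Let $x\in\R^n$, let $\delta>0$ be one of the numbers $|l_i(x)|$, and let
$M^{-2}\delta^2\leq\rho\leq M^2\delta^2$. Then at $x$ the following holds.
\begin{enumerate}
\item[{\rm i)}] $|R(\rho)|\leq mM\delta$ and $B(\rho)\geq0$.
\item[{\rm ii)}] If $x\in P$, then $R(\rho)\geq\delta/(2M^2)$ and
$B(\rho)\leq m^2$.
\item[{\rm iii)}] If all $l_i(x)$ with $H\delta/G<|l_i(x)|<G\delta/H$ have the
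same sign, then $R(\rho)$ has this sign.
\item[{\rm iv)}] If two of the $l_i(x)$ with
$G^{-N}\delta\leq|l_i(x)|\leq H\delta$ have opposite signs, then
$B(\rho)\geq K/E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $i$-th term of $R(\rho)$ has the sign of $l_i$. Its absolute value is at
most each of $\sqrt\rho$, $|l_i|$ and $\rho/|l_i|$, and for $|l_i|=\delta$ it is
at least $\delta/(1+M^2)\geq\delta/(2M^2)$. Moreover $\psi\geq0$, and
$\psi\leq1$ on $[0,\infty)$. This gives i) and ii). The terms outside the range
in iii) contribute at most $mM^2H\delta/G=\delta/(4M^2)$ in absolute value,
which proves iii). In iv), the two constraints yield an argument $z<0$ of
$\psi$ with $1/E\leq|z|\leq E$. Hence
$\psi(z)=1+2/(|z|+1/|z|)\geq1+1/E$, and Bernoulli's inequality applies.
\end{proof}

An admissible circuit can be freed of divisions by storing each gate as a pair
of a numerator and a denominator and using the ordinary rules for fractions,
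without cancelling. Rational constants become pairs of integers, which are
built from $1$ along their binary expansions. The result is a constant-free
circuit of proportional size. By induction on the gates, all denominators are
positive wherever the original circuit is admissible. Below, ``numerator''
always refers to this procedure.

\begin{definition}\label{def:polynomials}
For $1\leq j\leq N-1$ let
\begin{equation*}
 \varphi_j=R(\rho_j)\,R(\omega_j)-\varepsilon\,\rho_j\,B(\omega_j),
\end{equation*}
and let $\pp_j\in\ZZ[x]$ be the product of the numerators of $\gamma_j$ and
$\varphi_j$. For $N\leq j\leq n$ let $\pp_j=1$.
\end{definition}

The circuit for $\varphi_j$ is admissible on $U_j$, and it is constructed in
polynomial time, the $K$-th powers being taken by repeated squaring. By
Lemma~\ref{lem:scales} we have, for $j\leq N-1$,
\begin{equation}\label{eq:sign}
 \operatorname{sign}\pp_j=\operatorname{sign}\varphi_j\ \text{ on }U_j,\qquad
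 \pp_j=0\ \text{ outside }U_j .
\end{equation}

To analyse the points outside $P$ we sort the constraints by size. Fix
$x\in\R^n$ and put $\delta_0=0$, $\delta_{N+1}=\infty$. We call
$k\in\{0,\dots,N\}$ a \emph{gap} if $\delta_{k+1}>G\delta_k$, and in this case
we set
\begin{equation*}
 \Phi_k=\{i:|l_i(x)|<\delta_{k+1}\}.
\end{equation*}

\begin{lemma}\label{lem:gaps}
Let $k$ be a gap.
\begin{enumerate}
\item[{\rm i)}] $\Phi_k$ is a flat of rank $k$, and $|l_i(x)|\leq H\delta_k$
for $i\in\Phi_k$.
\item[{\rm ii)}] If all $l_i(x)$, $i\notin\Phi_k$, have the same sign, then
$\Phi_k$ is a face set.
\item[{\rm iii)}] If $k+1$ is a gap too and $\Phi_k$ is a face set, then all
$l_i(x)$, $i\in\Phi_{k+1}\setminus\Phi_k$, have the same sign.
\end{enumerate}
\end{lemma}

\begin{proof}
i) By the definition of $\delta_k$ and $\delta_{k+1}$, the set $\Phi_k$ has rank
$k$ and contains a basis $J\subset T(\delta_k)$. Every $a_i$ in the span of this
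basis satisfies $|l_i(x)|\leq H\delta_k<\delta_{k+1}$. So $\Phi_k$ is a flat,
and the bound holds.

ii) Extend $J$ to a basis $J'$ of all the vectors. Choose $\xi\in\R^{n+1}$ with
$a_h\cdot\xi=0$ for $h\in J$ and $a_h\cdot\xi=l_h(x)$ for $h\in J'\setminus J$.
Then $a_i\cdot\xi=0$ for $i\in\Phi_k$. For $i\notin\Phi_k$, expanding $a_i$ in
the basis $J'$ gives
\begin{equation*}
 |a_i\cdot\xi-l_i(x)|\leq H\delta_k<\delta_{k+1}\leq|l_i(x)| .
\end{equation*}
Hence $\xi$ or $-\xi$ shows that $\Phi_k$ is a face set.

iii) Let $i,i'\in\Phi_{k+1}\setminus\Phi_k$. By i), $J\cup\{i\}$ is a basis of
$\Phi_{k+1}$, so $a_{i'}=\mu a_i+\sum_{h\in J}\mu_ha_h$. Evaluating at a vector
$\xi$ that belongs to the face set $\Phi_k$ gives $\mu>0$. If $l_i(x)$ and
$l_{i'}(x)$ had opposite signs, we would get
\begin{equation*}
 \delta_{k+1}\leq|l_{i'}(x)|\leq|l_{i'}(x)-\mu\,l_i(x)|\leq H\delta_k ,
\end{equation*}
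which is impossible at a gap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $P$ be $n$-dimensional. After clearing denominators, deleting zero
rows and adding the constraint $1\geq0$, it has the form \eqref{eq:P}. We show
that the polynomials of Definition~\ref{def:polynomials} have the required
properties.

Let $x\in P$ and $j\leq N-1$. If $x\in U_j$, then Lemma~\ref{lem:scales},
Lemma~\ref{lem:tests} ii) and \eqref{eq:interlace} give
\begin{equation*}
 \varphi_j(x)\geq\frac{\Delta_j\,\delta_{j+1}}{4M^4}
 -\varepsilon\,m^2M^2\Delta_j^2\geq\frac{\Delta_j^2}{8M^4}>0 .
\end{equation*}
So by \eqref{eq:sign} we have $\pp_j(x)\geq0$, with equality exactly if
$T(0)\in\cT_j$. Here $T(0)$ is a face set, and its rank is the codimension of
the smallest face containing $x$. This rank is at most $N-1$, because $l_1=1$.
We have thus proved $P\subset\cP(\pp_1,\dots,\pp_n)$ and the assertion about
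the zeros.

Now let $x\notin P$. By \eqref{eq:sign} it suffices to find $j\in[N-1]$ with
$x\in U_j$ and $\varphi_j(x)<0$. The largest $k$ with $\delta_k=0$ is a gap, and
by Lemma~\ref{lem:gaps} i) its flat is $\{i:l_i(x)=0\}$. Outside this flat both
signs occur, since $l_1=1$ and $x\notin P$. Let $h$ be the largest gap such
that both signs occur among the $l_i(x)$, $i\notin\Phi_h$. As $N$ is a gap with
$\Phi_N=[m]$, we have $h<N$. Let $k$ be the next gap after $h$, and let
$D=\Phi_k\setminus\Phi_h$. There is no gap strictly between $h$ and $k$, so
\begin{equation}\label{eq:block}
 0<G^{-N}\delta_k\leq\delta_{h+1}\leq|l_i(x)|\leq H\delta_k
 \qquad\text{for }i\in D .
\end{equation}

\emph{Case 1: both signs occur in $D$.} Take $j=k-1$. We claim that $j\geq1$
and $\Delta_j\geq\delta_k/G$. If $j>h$, then $j$ is not a gap, and the claim
follows from \eqref{eq:interlace}. If $j=h$, then $\Phi_h$ is not a face set by
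Lemma~\ref{lem:gaps} iii). In particular $\Phi_h\neq\emptyset$, so $j\geq1$. For
$r<\delta_k$ the set $T(r)$ is contained in $\Phi_h$, and the only flat of rank
$j$ contained in $\Phi_h$ is $\Phi_h$ itself. Hence $T(r)\notin\cT_j$ and
$\Delta_j\geq\delta_k$. This proves the claim, and it shows that $x\in U_j$.

By \eqref{eq:block}, Lemma~\ref{lem:tests} iv) applies to $\omega_j$ with
$\delta=\delta_k$. Together with part i) of that lemma we obtain
\begin{equation*}
 \varphi_j(x)\leq m^2M^2\Delta_j\delta_k-\frac{\varepsilon K}{M^2E}\,\Delta_j^2
 \leq\left(1-\tfrac98\right)m^2M^2G\,\Delta_j^2<0 .
\end{equation*}

\emph{Case 2: only one sign occurs in $D$.} By the choice of $h$, there are
constraints outside $\Phi_k$, and all of them have the opposite sign. Hence
$1\leq k\leq N-1$, and we take $j=k$. By Lemma~\ref{lem:gaps} i) and ii),
$\Phi_k$ is a face set of rank $k$ contained in $T(H\delta_k)$. Therefore
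\begin{equation*}
 0<\delta_k\leq\Delta_k\leq H\delta_k ,
\end{equation*}
and $x\in U_k$. For $i\in\Phi_h$ we have
$|l_i(x)|\leq H\delta_h\leq H\delta_{h+1}/G\leq H\Delta_k/G$, and for
$i\notin\Phi_k$ we have $|l_i(x)|>G\delta_k\geq G\Delta_k/H$. By
Lemma~\ref{lem:tests} iii) with $\delta=\Delta_k$, the number $R(\rho_k)$ has
the sign occurring in $D$. Likewise $|l_i(x)|\leq H\delta_k<H\delta_{k+1}/G$ for
$i\in\Phi_k$, so $R(\omega_k)$ has the sign occurring outside $\Phi_k$. Thus
$R(\rho_k)R(\omega_k)<0$, and $\varphi_k(x)<0$.

This settles the $n$-dimensional case. In general, linear programming
\cite{GLS} decides whether $P$ is empty and otherwise finds integer equations
$Cx=c$ for its affine hull. If $P$ is empty we use the polynomial $-1$. If $P$
has dimension $d<n$, choose $d$ coordinates that parametrise the affine hull,
and describe $P$ by $d$ polynomials in these coordinates (none if $d=0$). Then
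add $-\Vert Cx-c\Vert^2\geq0$, and fill up with the polynomial $1$ if
$d+1<n$.
\end{proof}

\begin{remark}
For an $n$-dimensional polyhedron the same polynomials describe the interior as
$\{x:\pp_1(x)>0,\dots,\pp_n(x)>0\}$, since $\pp_1$ vanishes on the whole
boundary. Only $N-1$ of them are different from $1$. This is the codimension of
a minimal face of $P$, and by \cite[Proposition 2.1]{GH} no smaller number is
possible.
\end{remark}

\section{Outlook}
The motivation in \cite{GH,BGH} came from combinatorial optimisation, where
polytopes with exponentially many facets are the rule. Theorem~\ref{thm:main}
says that a description by $n$ polynomials is never more than polynomially
longer than a description by linear inequalities. One might hope that for
combinatorial polytopes it is much shorter. The following observation, in the
spirit of Lipton \cite{Lip}, speaks against this, whatever the number of
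polynomials.

\begin{proposition}
Let $P\subset\R^n$ be an $n$-dimensional polytope which has $\ell$ facets
$a\cdot x\leq b$ with $b\in\ZZ$ and pairwise non-parallel normals
$a\in\{0,\pm1\}^n$. Suppose that $P$ is described by polynomials computed by a
constant-free circuit with $\sigma\geq n$ gates. Then a constant-free circuit
with $O(\sigma^2)$ gates computes a non-zero integer $Z$ which is divisible by
all primes $q\leq\sqrt\ell/2$.
\end{proposition}

\begin{proof}
The product $F$ of the distinct non-zero describing polynomials needs
$O(\sigma)$ gates, so its degree is $d\leq2^{O(\sigma)}$. By
\cite[Proposition 2.1]{GH} and Gauss' lemma, each of the $\ell$ forms
$b-a\cdot x$ divides $F$ in $\ZZ[x]$. In particular $\ell\leq d$. Choose $x$
uniformly from $\{1,\dots,8nd\}^n$. By the Schwartz--Zippel lemma, $F(x)=0$
with probability at most $1/8$.

Let $q$ be an odd prime. Any two of the normals are linearly independent modulo
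$q$. If $x$ were uniformly distributed modulo $q$, the $\ell$ events
$q\mid b-a\cdot x$ would therefore be pairwise independent, and by Chebyshev's
inequality the probability that none occurs would be at most $q/\ell$. The
actual distribution changes this probability by at most $q/(8d)$. Summed over
all $q\leq\sqrt\ell/2$, these bounds give at most $1/4+1/32$. So for some $x$
the integer $Z=2F(x)$ is as required. Each coordinate of $x$ costs $O(\sigma)$
gates.
\end{proof}

For the cross-polytope, and for the matching polytope of the complete graph,
$\log\ell$ grows like a power of $n$. If one of these families had
constant-free descriptions of polynomial size, then a power of $Z$ would be a
cheap non-zero multiple of $\lfloor\sqrt\ell/2\rfloor!$. Factorials would be
``ultimately easy'', contrary to the hypothesis of Shub and Smale \cite{SS}.
Moreover, $Z$ has at most $2^{O(\sigma^2)}$ prime factors. Evaluating its
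circuit modulo $qq'$ and taking a greatest common divisor would thus factor
$qq'$ for every prime $q\leq\sqrt\ell/2$ and almost every prime $q'$ of a
suitable length $O(\sigma^2)$. So, under either hardness assumption, the list of
inequalities in Theorem~\ref{thm:main} cannot be replaced by a list of vertices
or by a separation algorithm.

Two questions remain. First, can polynomial size and polynomial degree be
achieved at the same time? Our proof uses exponential degrees both in
Lemma~\ref{lem:step} and in the function $B$. Second, is there an analogue of
Theorem~\ref{thm:main} for arbitrary real coefficients, with real constants in
the circuit and a size that is polynomial in $m$ and $n$ alone? This would
require, among other things, a substitute for the reduction modulo small primes
in Theorem~\ref{thm:rank}.

\end{document}
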